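# Sharp decay of quantum correlations in a lattice under Dobrushin's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the correlation of two arbitrary bounded observables in a lattice of quantum particles with a bounded interaction. The estimate holds under the classical Dobrushin condition, uniformly in Planck's constant and in the one-site potentials. For such uniform bounds, this range of temperatures is optimal in dimension $d\ge2$. In dimension one we treat all temperatures. If one observable is a multiplication, the bound does not depend on the sizes of the supports. In general the sizes appear only in a term decaying at twice the rate, and this term is necessary up to a squared logarithm.

## 1. Introduction.

For classical lattice systems, Gross [11] proved that under Dobrushin's uniqueness condition the correlations inherit the decay of the interaction (see also Föllmer [10] and Simon [19]). Amour, Cancelier, Lévy-Bruhl and Nourrigat [3] obtained a version for Schrödinger operators, at a sufficiently high temperature and with constants depending on Planck's constant and on the supports. Our aim is to prove the quantum theorem under the classical condition itself, and to find how it depends on the supports.

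For a finite set $\Lambda\subset\mathbb Z^d$, consider in $\mathcal H_\Lambda=L^2((\mathbb R^p)^\Lambda)$ the operator
$$H_\Lambda=\sum_{\lambda\in\Lambda}H_\lambda+\sum_{S\subset\Lambda,\ |S|\ge2}W_S(x_S),\qquad H_\lambda=-\frac{h^2}{2}\Delta_{x_\lambda}+U_\lambda(x_\lambda).\tag{1.1}$$
We fix $\beta>0$ and $h>0$, and assume throughout:

**(H)** *Each $U_\lambda$ is continuous and bounded from below, and $e^{-\beta U_\lambda}$ is integrable. Each $W_S$ is a bounded real Borel function.*

Then $e^{-\beta H_\Lambda}$ is of trace class. For bounded operators $A$ on $\mathcal H_X$ and $B$ on $\mathcal H_Y$, where $X,Y$ are disjoint subsets of $\Lambda$, we set
$$\langle A\rangle_\Lambda=\frac{\operatorname{Tr}(e^{-\beta H_\Lambda}A)}{\operatorname{Tr}e^{-\beta H_\Lambda}},\qquad \operatorname{Cov}_\Lambda(A,B)=\langle AB\rangle_\Lambda-\langle A\rangle_\Lambda\langle B\rangle_\Lambda .$$
We write $R=\operatorname{dist}(X,Y)$ and $N=\min(|X|,|Y|)$.

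The interaction is measured by the symmetric matrix $K$ with zero diagonal given by
$$K_{\lambda\mu}=\beta\sum_{S\ni\lambda,\mu}\|W_S\|_\infty,\qquad \kappa=\sup_\lambda\sum_\mu K_{\lambda\mu}.\tag{1.2}$$
The inequality $\kappa<1$ is Dobrushin's condition in the form of [19]. When it holds, we put
$$G=\sum_{n\ge1}K^n,\qquad \Gamma=\sum_{n\ge1}(K/2)^n.\tag{1.3}$$
For a matrix $M$, we denote by $M_{XY}$ its block with rows in $X$ and columns in $Y$. We write $\|M_{XY}\|$ for the $\ell^2$ operator norm of this block and $\|M_{XY}\|_{\rm HS}$ for its Hilbert–Schmidt norm.

The first result concerns the heat kernel. Let $F$ be a function of variables indexed by the sites. Then $\operatorname{osc}_\lambda F$ denotes the supremum of its variation when only the variable at $\lambda$ changes. For $\lambda\neq\mu$, $\operatorname{osc}_{\lambda\mu}F$ denotes the supremum of
$$|F(a,b)-F(a',b)-F(a,b')+F(a',b')|,$$
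where the displayed variables are those at $\lambda$ and $\mu$, and the others are fixed but arbitrary.

**Theorem 1.1.** *If $\kappa<1$, the integral kernel of $e^{-\beta H_\Lambda/2}$ is positive. Its logarithm $F$, as a function of the variables $\xi_\lambda=(x_\lambda,y_\lambda)$, satisfies $\operatorname{osc}_{\lambda\mu}F\le4\Gamma_{\lambda\mu}$ for $\lambda\ne\mu$.*

Our main result is the following.

**Theorem 1.2.** *There is a numerical constant $C$ such that, if $\kappa<1$, then for all $\Lambda$, $X$, $Y$, $A$ and $B$,*
$$|\operatorname{Cov}_\Lambda(A,B)|\le C\|A\|\,\|B\|\left(\frac{\|G_{XY}\|}{1-\kappa}+\frac{\|\Gamma_{XY}\|_{\rm HS}^2}{(1-\kappa)^2}\right).\tag{1.4}$$
*If $A$ or $B$ is the multiplication by a function, the second term can be omitted.*

For $0<\varepsilon<1$, set $\kappa_\varepsilon=\sup_\lambda\sum_\mu K_{\lambda\mu}\varepsilon^{-|\lambda-\mu|}$.

**Corollary 1.3.** *If $\kappa_\varepsilon<1$, then with $\tau=\kappa_\varepsilon\varepsilon^{R}$,*
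$$|\operatorname{Cov}_\Lambda(A,B)|\le\frac{C\|A\|\,\|B\|}{(1-\kappa_\varepsilon)^2}\,\big(\tau+N\tau^2\big).\tag{1.5}$$
*If $A$ or $B$ is a multiplication, the term $N\tau^2$ can be omitted.*

Hölder's inequality gives $\kappa_{\varepsilon^s}\le\kappa^{1-s}\kappa_\varepsilon^s$ for $0<s<1$. So an exponentially decaying interaction has exponentially decaying correlations in the whole range $\kappa<1$. The corollary holds for any metric on the lattice, and the metric $\log(1+|\lambda-\mu|)$ gives power laws.

Let us compare with Theorem 1.3 a)–c) of [3]. That theorem concerns smooth pair interactions with $\kappa_\varepsilon=O(\beta)$. It gives a decay $\delta^R$ for each $\delta>\varepsilon$, provided that $h\beta\le T_0$ and that $\beta$ is below a threshold depending on $\delta$. Its prefactor is $O(\beta N)$ for two multiplications, and otherwise an unspecified function of $h$, $\beta$ and the sizes of the supports. In (1.5) the rate is $\varepsilon$ itself, no smoothness is needed, and $h$ does not appear.

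In dimension one, no condition on the temperature is needed.

**Theorem 1.4.** *Let $d=1$ and $K_{\lambda\mu}\le M\varepsilon^{|\lambda-\mu|}$, with $\varepsilon<1$ and $M$ arbitrary. There are $C_1$ and $\delta<1$, depending only on $M$ and $\varepsilon$, such that*
$$|\operatorname{Cov}_\Lambda(A,B)|\le C_1\|A\|\,\|B\|\,(\delta^R+N\delta^{2R}).$$
*The second term can be omitted if $A$ or $B$ is a multiplication, or if $X$ lies to the left of $Y$.*

The next theorem shows that neither the threshold $\kappa=1$ nor the second term of (1.4) is an artefact of the proof. In it, $p=1$ and $\beta=1$.

**Theorem 1.5.** *a) Let $d\ge2$ and $\kappa_0>1$. There is a translation invariant matrix $K$ of finite range, with $\kappa<\kappa_0$, having the following property. For $U_\lambda(x)=\sqrt{1+x^2}$, $f(x)=\tanh(x/a)$ and the pair interaction $W_{\{\lambda,\mu\}}=-K_{\lambda\mu}f(x_\lambda)f(x_\mu)$,*
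$$\sum_{\mu\ne0}\ \sup_{\Lambda,\,h>0,\,a>0}\big|\operatorname{Cov}_\Lambda(f(x_0),f(x_\mu))\big|=\infty .$$

*b) There are $c_0,\tau_0>0$ with the following property. Let $0<\tau\le\tau_0$, and let $X$, $Y$ be disjoint sets of $N$ sites each, matched by a bijection. There is a system satisfying (H), in which $K_{\lambda\mu}=\tau$ for matched sites and $K_{\lambda\mu}=0$ otherwise, and there are $A,B$ of norm one, such that*
$$\operatorname{Cov}_{X\cup Y}(A,B)\ge c_0\min\big(1,\ N\tau^2/\log^2\tau\big).$$

When $\kappa<1$, the sum in a) is finite by Theorem 1.2. In b), take $d\ge2$, $X$ in a coordinate hyperplane, $Y$ its normal translate at distance $R$, and $\tau=\varepsilon^R/2$. Then $\kappa_\varepsilon=1/2$, and the correlation is of order one as soon as $N\ge R^2\varepsilon^{-2R}$. Thus a uniform bound independent of the supports holds if one observable is a multiplication, and fails for two general operators. We do not know whether the factor $\log^2\tau$ can be gained in the upper bound.

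As an application, we obtain the thermodynamic limit in the same range of temperatures.

**Theorem 1.6.** *If $\kappa<1$ and $A$ is supported in $X\subset\Lambda\subset\Lambda'$, then*
$$|\langle A\rangle_{\Lambda'}-\langle A\rangle_\Lambda|\le\frac{C\|A\|}{1-\kappa}\sum_{\lambda\in X}\ \sum_{\mu\in\Lambda'\setminus\Lambda}G_{\lambda\mu}.$$
*Hence $\langle A\rangle_\Lambda$ converges as $\Lambda\uparrow\mathbb Z^d$, and the limit state satisfies (1.4).*

Dobrushin's method has been applied to the path measures of quantum crystals, including unbounded couplings, in [2] and [15]. Those results concern functions of the paths.

For quantum spins, Kliesch, Gogolin, Kastoryano, Riera and Eisert [14] proved high temperature clustering for finite range interactions, with a prefactor linear in the smaller boundary. Putterman, Zlokapa and Cotler [17] recently reached the optimal temperature scale for Pauli Hamiltonians, up to a constant factor. The bounds of Adhikari, Henheik, Lemm and Wessel [1] are uniform in the temperature for weak interactions, with a prefactor exponential in $|X|+|Y|$. For spin chains, exponential clustering goes back to Araki [4], and Rouzé and Stilck França [18] give a stretched exponential bound uniform in the one-site terms.

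These spin results allow non-commuting interaction terms. We treat neither such terms nor unbounded couplings. Our upper bounds do apply, with the same proofs, to spins with diagonal interactions in arbitrary transverse fields (see Section 3). For classical systems, bounds independent of the supports were obtained by Peyre [16] through maximal correlations.

The proof regards the kernel of $e^{-\beta H_\Lambda/2}$ as a positive wave function, whose square is a marginal of a classical Gibbs measure. The idea of studying a non-negative wave function through the conditional laws of its square appears in Hastings [12]. Here it lets us replace an operator by a bounded classical function, with an $\ell^2$ control of its dependence on each site. This avoids any expansion.

Section 2 contains the classical inequalities, and Theorem 1.1 is proved in Section 3. The conditional wave functions are studied in Section 4, and applied in Section 5 to Theorem 1.2, Corollary 1.3 and Theorem 1.4. Sections 6 and 7 contain the proofs of Theorems 1.5 and 1.6.

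## 2. A covariance inequality for classical systems.

Consider variables $\sigma_\lambda$ $(\lambda\in\Lambda)$ in standard Borel spaces. A *$K$-measure* is a probability measure proportional to $e^{-\Phi}\prod m_\lambda(d\sigma_\lambda)$, where the $m_\lambda$ are finite measures, and $\Phi$ is real, bounded, Borel, and satisfies $\operatorname{osc}_{\lambda\mu}\Phi\le4K_{\lambda\mu}$. Conditioning on some of the variables gives again a $K$-measure, in which the corresponding $m_\lambda$ are Dirac masses.

Scalar products are antilinear in the first argument, and $\operatorname{cov}(f,g)=\langle f-\mathbb Ef,\,g-\mathbb Eg\rangle_{L^2}$. Let $P_I$ be the conditional expectation given the variables outside $I$, and $Q_I=1-P_I$. If $\sigma^\lambda$ is obtained from $\sigma$ by resampling $\sigma_\lambda$ from its conditional law, then $\sigma^\lambda$ has the law of $\sigma$, and
$$\|Q_\lambda f\|^2=\tfrac12\,\mathbb E|f(\sigma)-f(\sigma^\lambda)|^2 .\tag{2.1}$$
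For real $f$ we also have $\|Q_\lambda f\|\le\frac12\operatorname{osc}_\lambda f$.

Let $D$ be a symmetric matrix with non-negative entries and row sums at most $c$, where $c\ge1$. We say that $D$ *controls* $K$ if every $K$-measure satisfies
$$|\operatorname{cov}(f,g)|\le\sum_{\lambda,\mu}D_{\lambda\mu}\|Q_\lambda f\|\,\|Q_\mu g\|\qquad(f,g\in L^2).\tag{2.2}$$
This implies the Poincaré inequality
$$\operatorname{var}f\le c\sum_\lambda\|Q_\lambda f\|^2,\tag{2.3}$$
which extends to functions with values in a Hilbert space by summing over a basis.

It also implies a dual form. For each $f\in L^2$ there are numbers $\alpha_\lambda\ge0$ such that
$$\sum_\lambda\alpha_\lambda^2\le c\operatorname{var}f,\qquad|\operatorname{cov}(f,g)|\le\sum_\lambda\alpha_\lambda\|Q_\lambda g\|\quad\text{for all }g\in L^2.\tag{2.4}$$
Indeed, $\mathcal L=\sum Q_\lambda$ satisfies $1/c\le\mathcal L\le|\Lambda|$ on centered functions. Take $u=\mathcal L^{-1}(f-\mathbb Ef)$ and $\alpha_\lambda=\|Q_\lambda u\|$. Then $\operatorname{cov}(f,g)=\sum\langle Q_\lambda u,Q_\lambda g\rangle$ and $\sum\alpha_\lambda^2=\langle u,\mathcal Lu\rangle\le c\operatorname{var}f$. Since $\mathcal L^{-1}$ is given by a Neumann series, the $\alpha_\lambda$ depend measurably on any parameters.

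We prove (2.2) by a discrete form of the method of Helffer and Sjöstrand [13]. The inequality for two projections used below is a variant of one in [9]. The Poincaré inequality under Dobrushin's condition is due to Wu [21]; see also [16].

**Lemma 2.1.** *Consider a $K$-measure and a finite cover $(I_i)$ of $\Lambda$. Assume that $\|P_{I_i}P_{I_j}-P_{I_i\cup I_j}\|\le T_{ij}$ for $i\neq j$, where $T$ is symmetric, with zero diagonal and row sums at most $\varrho<1$. Then*
$$|\operatorname{cov}(f,g)|\le\sum_{i,j}\big((1-T)^{-1}\big)_{ij}\|Q_{I_i}f\|\,\|Q_{I_j}g\|.$$

*Proof. First step.* Let $P,P'$ be orthogonal projections with $\|PP'\|\le t<1$, and let $Q=1-P$, $Q'=1-P'$. We claim that
$$\operatorname{Re}\langle Qu,Q'u\rangle\ge-t\|Qu\|\,\|Q'u\|.\tag{2.5}$$
The sum of the ranges of $P$ and $P'$ is closed. So $u=u_0+v+v'$, with $Pv=v$, $P'v'=v'$, and $u_0$ orthogonal to both ranges. Then $Qu=u_0+Qv'$ and $Q'u=u_0+Q'v$ are orthogonal sums, and
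$$\langle Qu,Q'u\rangle=\|u_0\|^2-\langle Q'Pv',Q'v\rangle .$$
The operator $\Theta=P'PP'$ satisfies $0\le\Theta\le t^2$. Hence
$$\|Q'Pv'\|^2=\langle v',\Theta(1-\Theta)v'\rangle\le t^2\langle v',(1-\Theta)v'\rangle=t^2\|Qv'\|^2,$$
which proves (2.5).

*Second step.* Put $\mathcal L=\sum Q_{I_i}$ and $q_i(u)=\|Q_{I_i}u\|$. Apply (2.5) to $P_{I_i}$ and $P_{I_j}$, in the range of $Q_{I_i\cup I_j}$. This gives
$$\operatorname{Re}\langle Q_{I_i}u,\mathcal Lu\rangle\ge q_i(u)^2-\sum_jT_{ij}\,q_i(u)q_j(u).\tag{2.6}$$
Summing over $i$, we get $\mathcal L^2\ge(1-\varrho)\mathcal L$. The kernel of $\mathcal L$ consists of the constants, since the measure is equivalent to a product. So we can solve $\mathcal Lu=f-\mathbb Ef$.

The left side of (2.6) is then at most $q_i(u)q_i(f)$. Thus $q(u)\le q(f)+Tq(u)$ entrywise, and $q(u)\le(1-T)^{-1}q(f)$. We conclude with $\operatorname{cov}(f,g)=\sum\langle Q_{I_i}u,Q_{I_i}g\rangle$. $\square$

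The maximal correlation of two random variables $s,t$ is the best constant in $|\operatorname{cov}(f(s),g(t))|\le \text{const}\cdot(\operatorname{var}f\operatorname{var}g)^{1/2}$. The norm of $P_IP_{I'}-P_{I\cup I'}$ is at most the supremum, over the variables outside $I\cup I'$, of the conditional maximal correlation of $\sigma_{I\setminus I'}$ and $\sigma_{I'\setminus I}$. The next lemma, which is standard, bounds this quantity. The distance of two probability measures means the largest difference of their values on an event.

**Lemma 2.2.** *Suppose that the conditional laws of $t$ given $s$ are at mutual distance at most $a$, and those of $s$ given $t$ at mutual distance at most $b$. Then the maximal correlation of $s$ and $t$ is at most $\sqrt{ab}$.*

*Proof.* The operator $\mathcal Tf=\mathbb E[\,\mathbb E[f|t]\,|s]$ is self-adjoint and non-negative on $L^2(s)$. Its norm on centered functions is the square of the maximal correlation. It multiplies the oscillation of a real function by at most $ab$. Hence $\|\mathcal T^nf\|\le(ab)^n\operatorname{osc}f$ for bounded, real, centered $f$. The spectral theorem and density finish the proof. $\square$

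**Proposition 2.3.** *a) If $\kappa<1$, then $D=(1-K)^{-1}$ controls $K$.*

*b) If $d=1$ and $K_{\lambda\mu}\le M\varepsilon^{|\lambda-\mu|}$, then $K$ is controlled by a matrix $D_{\lambda\mu}=M_1\delta_1^{|\lambda-\mu|}$, where $M_1$ and $\delta_1<1$ depend only on $M$ and $\varepsilon$.*

*Proof of a).* Fix all variables except $\sigma_\lambda$ and $\sigma_\mu$. Changing $\sigma_\mu$ multiplies the conditional density of $\sigma_\lambda$ by $e^g$, with $\operatorname{osc}g\le4K_{\lambda\mu}$. Interpolate with the normalized weights $e^{sg}$, $0\le s\le1$. The derivative of the probability of an event is its covariance with $g$, which is at most $\frac14\operatorname{osc}g\le K_{\lambda\mu}$ in modulus. So Lemma 2.2 applies with $a=b=K_{\lambda\mu}$, and Lemma 2.1 applies to the cover by points.

*Proof of b).* Here the constants depend only on $M$ and $\varepsilon$. By adding sites with one-point state spaces, we may assume that $\Lambda$ is an interval.

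We first use the coupling of [6]. Consider two configurations on the sites $\le j$ which agree on the last $m\ge0$ sites. By telescoping, the logarithm of the ratio of the two conditional laws of $(\sigma_\mu)_{\mu>j}$ has oscillation at most
$$a_m=4M\varepsilon^{m+1}(1-\varepsilon)^{-2}.$$
Hence the two laws of $\sigma_{j+1}$ have a common part of mass $e^{-a_m}$.

Starting from two arbitrary pasts, couple the following sites one at a time. After exactly $m$ consecutive successes, declare a success with probability $e^{-a_m}$, and in that case use the common part. The failures form a renewal process. Its gaps have a defective law $(p_m)_{m\ge1}$, with
$$p_{m+1}\le a_m,\qquad \sum p_m=1-e^{-\sum a_m}<1.$$
Choose $\delta_0<1$ with $\sum p_m\delta_0^{-m}<1$. Then the sum of $\delta_0^{-n}$ over the failure steps $n$ has finite expectation. Consequently the two laws of $(\sigma_\mu)_{\mu\ge j+n}$ are at distance at most $C\delta_0^n$.

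Now take $I_i=\Lambda\cap[2i\ell,\,2i\ell+3\ell)$. For $i<j$, the set $I_i\setminus I_j$ lies to the left of $I_j\setminus I_i$, at distance at least $(j-i)\ell/2$. Apply the preceding bound to the measure conditioned outside $I_i\cup I_j$, and then Lemma 2.2 with $b=1$. We may take $T_{ij}=C\delta_0^{|i-j|\ell/4}$. Fix $\ell$ so large that $\sum_{j\ne i}T_{ij}2^{|i-j|}\le\frac12$. Then $((1-T)^{-1})_{ij}\le2^{1-|i-j|}$.

Finally, fix the variables outside a block $I$. By telescoping, $\Phi$ differs from a sum of functions of one variable by at most $4\sum_{\lambda,\mu\in I}K_{\lambda\mu}$. So the conditional measure has a density between $C^{-1}$ and $C$ with respect to a product measure. The Efron–Stein inequality for this product gives $\|Q_If\|^2\le C\sum_{\lambda\in I}\|Q_\lambda f\|^2$. Each site belongs to at most two blocks, so Lemma 2.1 gives b) with $\delta_1=2^{-1/(2\ell)}$. $\square$

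## 3. Proof of Theorem 1.1. Representation of the Gibbs state.

Let $k_\lambda(\xi_\lambda)>0$ be the kernel of $e^{-\beta H_\lambda/2}$, where $\xi_\lambda=(x_\lambda,y_\lambda)$. We use two standard facts (see [20]). The first is
$$\int k_\lambda^2\,d\xi_\lambda=\operatorname{Tr}e^{-\beta H_\lambda}\le(2\pi\beta h^2)^{-p/2}\int e^{-\beta U_\lambda}<\infty.$$
The second is the Feynman–Kac formula. It shows that the kernel of $e^{-\beta H_\Lambda/2}$, normalized in $L^2$, is
$$\Psi(\xi)=\text{const}\cdot\prod_\lambda k_\lambda(\xi_\lambda)\int e^{-\Phi(\omega)}\prod_\lambda\pi_\lambda^{\xi_\lambda}(d\omega_\lambda).\tag{3.1}$$
Here $\pi_\lambda^{\xi_\lambda}$ is the Brownian bridge from $x_\lambda$ to $y_\lambda$ on $[0,\beta/2]$, with diffusion constant $h^2$, weighted by $e^{-\int U_\lambda}$ and normalized. The function $\Phi$ is $\sum_{S}\int_0^{\beta/2}W_S(\omega_S(s))\,ds$. It is bounded, and
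$$\operatorname{osc}_{\lambda\mu}\Phi\le2K_{\lambda\mu}.\tag{3.2}$$
If $A$ acts on the variable $x$, then $\langle A\rangle_\Lambda=\langle\Psi,A\Psi\rangle$.

Until the end of Section 5 we use only (3.1) and (3.2), with positive functions $k_\lambda\in L^2(d\xi_\lambda)$, probability kernels $\pi_\lambda$, and a bounded real $\Phi$. The nature of the variables plays no role. For spins in transverse fields, for instance, the bridges are replaced by jump paths.

**Proposition 3.1.** *If $D'$ controls $K/2$, then $\operatorname{osc}_{\lambda\mu}\log\Psi\le4\Gamma_{\lambda\mu}$ for $\lambda\ne\mu$, where*
$$\Gamma=\tfrac12K+\tfrac14KD'K.\tag{3.3}$$

*Proof.* Fix $\xi_z$ for $z\ne\lambda,\mu$. Let $Z(a,b)$ be the integral of $e^{-\Phi}$ over the corresponding paths, when $\omega_\lambda=a$ and $\omega_\mu=b$. Given $a_0,a_1,b_0,b_1$, let $\Phi_{s,t}$, for $(s,t)\in[0,1]^2$, be the bi-affine interpolation of the four functions $\Phi(a_i,b_j,\cdot)$. It defines a $K/2$-measure, whose partition function $Z_{s,t}$ satisfies
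$$\partial_s\partial_t\log Z_{s,t}=-\mathbb E\,\partial_s\partial_t\Phi_{s,t}+\operatorname{cov}(\partial_s\Phi_{s,t},\partial_t\Phi_{s,t}).$$
By (3.2),
$$|\partial_s\partial_t\Phi_{s,t}|\le2K_{\lambda\mu},\qquad \|Q_z\partial_s\Phi_{s,t}\|\le K_{\lambda z},\qquad \|Q_z\partial_t\Phi_{s,t}\|\le K_{z\mu}.$$
So (2.2) gives $|\partial_s\partial_t\log Z_{s,t}|\le4\Gamma_{\lambda\mu}$, and therefore
$$Z(a_0,b_0)Z(a_1,b_1)\le e^{4\Gamma_{\lambda\mu}}Z(a_0,b_1)Z(a_1,b_0).$$
Integrate $a_0,a_1$ against $\pi_\lambda$ for two values of $\xi_\lambda$, and $b_0,b_1$ against $\pi_\mu$ for two values of $\xi_\mu$. This gives the same inequality for $\Psi$, since the factors $k_z$ cancel. Exchanging the two values of $\xi_\lambda$ gives the opposite bound. $\square$

If $\kappa<1$, Proposition 2.3 a) allows $D'=(1-K/2)^{-1}$. Then (3.3) is the matrix $\Gamma$ of (1.3), and Theorem 1.1 follows.

We now write $\Psi^2$ as a marginal of a $K$-measure. Put $\sigma_\lambda=(\xi_\lambda,\omega_\lambda,\omega'_\lambda)$ and
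$$\mathbb P=\text{const}\cdot e^{-\Phi(\omega)-\Phi(\omega')}\prod_\lambda k_\lambda(\xi_\lambda)^2\,d\xi_\lambda\,\pi_\lambda^{\xi_\lambda}(d\omega_\lambda)\,\pi_\lambda^{\xi_\lambda}(d\omega'_\lambda).$$
This is a $K$-measure, under which $\xi$ has law $\Psi^2d\xi$.

For $S\subset\Lambda$, conditioning on $\xi_S=\eta$ changes only the one-site measures in $S$. So it gives a $K$-measure $\mathbb P_\eta$, whose norms and covariances we mark by the index $\eta$. Let $f$ be a function of $\xi$. If $z\in S$, then $Q_zf=0$ for $\mathbb P_\eta$. If $z\notin S$, then $Q_z$ is given by the same formula for $\mathbb P_\eta$ as for $\mathbb P$. In both cases
$$\mathbb E\,\|Q_zf\|_\eta^2\le\|Q_zf\|^2.\tag{3.4}$$

## 4. Conditional wave functions.

In this section and the next, we assume that $D$ controls $K$ and has row sums at most $c$. We also assume that $\Gamma$ is given by Proposition 3.1 and has row sums at most $\gamma$. The constants $C$ depend only on $\gamma$.

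For $X\subset\Lambda$ and a value $\zeta$ of $\xi_{\Lambda\setminus X}$, set
$$\phi_\zeta=\Psi(\cdot,\zeta)/\|\Psi(\cdot,\zeta)\|\ \in\ \mathcal K_X:=L^2(d\xi_X).$$
Thus $\phi_\zeta^2$ is the density of $\xi_X$ under $\mathbb P_\zeta$.

**Lemma 4.1.** *For each $\zeta$ and each $f\in\mathcal K_X$, there are numbers $\alpha_\lambda(\zeta,f)\ge0$ $(\lambda\in X)$, with $\sum\alpha_\lambda^2\le c\|f\|^2$, having the following property. If $\zeta'$ differs from $\zeta$ at only one site $z\notin X$, then $\phi=\phi_\zeta$ and $\phi'=\phi_{\zeta'}$ satisfy*
$$|\langle f,\phi'\rangle-\langle f,\phi\rangle\langle\phi,\phi'\rangle|\le C\sum_{\lambda\in X}\alpha_\lambda(\zeta,f)\,\Gamma_{\lambda z},\tag{4.1}$$
$$\langle\phi,\phi'\rangle\ge C^{-1},\qquad\tfrac12\|\phi-\phi'\|^2=1-\langle\phi,\phi'\rangle\le Cc\sum_{\lambda\in X}\Gamma_{\lambda z}^2.\tag{4.2}$$

*Proof.* Let $r=\phi'/\phi$. By Proposition 3.1, $\operatorname{osc}_\lambda\log r\le4\Gamma_{\lambda z}$ for $\lambda\in X$, so the total oscillation of $\log r$ is at most $4\gamma$. Since $\mathbb E_\zeta r^2=1$, we get $e^{-4\gamma}\le r\le e^{4\gamma}$. Hence $\langle\phi,\phi'\rangle=\mathbb E_\zeta r\ge e^{-4\gamma}$.

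Moreover $\|Q_\lambda r\|_\zeta\le C\Gamma_{\lambda z}$ for $\lambda\in X$, while $Q_\lambda r=0$ for $\lambda\notin X$. The left side of (4.1) is $|\operatorname{cov}_\zeta(f/\phi,r)|$, and $\operatorname{var}_\zeta(f/\phi)\le\|f\|^2$. So (4.1) follows from (2.4) applied to $f/\phi$. Finally,
$$1-\langle\phi,\phi'\rangle\le1-\langle\phi,\phi'\rangle^2=\operatorname{var}_\zeta r,$$
and (2.3) gives (4.2). $\square$

It is essential that the numbers $\alpha_\lambda$ do not depend on $z$ or $\zeta'$.

To an operator $A$ on $\mathcal K_X$ we associate the function $F_A(\zeta)=\langle\phi_\zeta,A\phi_\zeta\rangle$ of $\xi_{\Lambda\setminus X}$. It is bounded by $\|A\|$, and $\mathbb EF_A=\langle\Psi,A\Psi\rangle$.

**Lemma 4.2.** *If $A$ is self-adjoint and $\|A\|\le1$, there are numbers $a_\lambda\ge0$ $(\lambda\in X)$ such that*
$$\sum_{\lambda\in X}a_\lambda^2\le c,\qquad\|Q_zF_A\|\le C\sum_{\lambda\in X}a_\lambda\Gamma_{\lambda z}\quad(z\in\Lambda).$$

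*Proof.* For $z\in X$ we have $Q_zF_A=0$. For $z\notin X$, with the notation of Lemma 4.1,
$$\big(F_A(\zeta')-F_A(\zeta)\big)\langle\phi,\phi'\rangle=\Big[\langle A\phi,\phi'\rangle-F_A(\zeta)\langle\phi,\phi'\rangle\Big]-\overline{\Big[\langle A\phi',\phi\rangle-F_A(\zeta')\langle\phi',\phi\rangle\Big]}.$$
Put $\alpha_\lambda(\zeta)=\alpha_\lambda(\zeta,A\phi_\zeta)$. Apply (4.1) at $\zeta$ to the first bracket and at $\zeta'$ to the second. With the lower bound in (4.2), this gives
$$|F_A(\zeta')-F_A(\zeta)|\le C\sum_{\lambda\in X}\big(\alpha_\lambda(\zeta)+\alpha_\lambda(\zeta')\big)\Gamma_{\lambda z}.$$
In (2.1), the configurations $\zeta$ and $\zeta'$ have the same law. So Minkowski's inequality gives the result, with $a_\lambda^2=\mathbb E\,\alpha_\lambda(\zeta)^2$. $\square$

## 5. Estimation of the quantum correlations.

For disjoint $X,Y$ and operators $A$ on $\mathcal K_X$ and $B$ on $\mathcal K_Y$, put
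$$\operatorname{Cov}_\Psi(A,B)=\langle\Psi,AB\Psi\rangle-\langle\Psi,A\Psi\rangle\langle\Psi,B\Psi\rangle.$$
This includes $\operatorname{Cov}_\Lambda$ as a special case.

**Proposition 5.1. (Main estimate.)** *If $\|A\|,\|B\|\le1$, then*
$$|\operatorname{Cov}_\Psi(A,B)|\le Cc\,\|(\Gamma+\Gamma D\Gamma)_{XY}\|+Cc^2\|\Gamma_{XY}\|_{\rm HS}^2.\tag{5.1}$$
*If $A$ or $B$ is a multiplication, the last term can be omitted.*

*Proof.* We may assume that $A$ and $B$ are self-adjoint. Let $(a_\lambda)_{\lambda\in X}$ and $(b_\mu)_{\mu\in Y}$ be given by Lemma 4.2 for $F_A$ and $F_B$. We shall use repeatedly that the norms of a matrix with non-negative entries increase with the entries.

*Step 1. The classical part.* Let $S\subset\Lambda$, possibly empty, and $\eta=\xi_S$. Apply (2.2) to $\mathbb P_\eta$, then the Cauchy–Schwarz inequality and (3.4). We obtain
$$\mathbb E\,|\operatorname{cov}_\eta(F_A,F_B)|\le\sum_{z,w}D_{zw}\|Q_zF_A\|\,\|Q_wF_B\|\le C\sum_{\lambda\in X,\,\mu\in Y}a_\lambda(\Gamma D\Gamma)_{\lambda\mu}b_\mu\le Cc\,\|(\Gamma D\Gamma)_{XY}\|.\tag{5.2}$$

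*Step 2. The case of a multiplication.* Suppose that $B$ is the multiplication by $g(\xi_Y)$, and let $\eta=\xi_{\Lambda\setminus Y}$. Then $F_B=\mathbb E[g|\eta]$, and
$$\operatorname{Cov}_\Psi(A,B)=\operatorname{cov}(F_A,g)=\operatorname{cov}(F_A,F_B)+\mathbb E\operatorname{cov}_\eta(F_A,g).$$
The first term on the right is bounded by (5.2). For the second, apply (2.4) to $g$ and $\mathbb P_\eta$. It gives numbers $\alpha_\mu(\eta)$, with $\sum\alpha_\mu(\eta)^2\le c$, such that
$$|\operatorname{cov}_\eta(F_A,g)|\le\sum_{\mu\in Y}\alpha_\mu(\eta)\|Q_\mu F_A\|_\eta .$$
By (3.4) and Lemma 4.2, the mean of the right side is at most
$$C\sum_{\lambda\in X,\,\mu\in Y}a_\lambda\Gamma_{\lambda\mu}(\mathbb E\alpha_\mu^2)^{1/2}\le Cc\|\Gamma_{XY}\|.$$
This proves the last assertion, the roles of $A$ and $B$ being symmetric.

*Step 3. Reduction to a pure state on $X\cup Y$.* In general, let $\eta=\xi_{\Lambda\setminus(X\cup Y)}$, and let $\psi_\eta\in\mathcal K_X\otimes\mathcal K_Y$ be the normalized function $\Psi(\cdot,\eta)$. We have $\langle\psi_\eta,A\psi_\eta\rangle=\mathbb E[F_A|\eta]$, and similarly for $B$. Therefore
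$$\operatorname{Cov}_\Psi(A,B)=\mathbb E\operatorname{Cov}_{\psi_\eta}(A,B)+\operatorname{cov}(F_A,F_B)-\mathbb E\operatorname{cov}_\eta(F_A,F_B).$$
The last two terms are bounded by (5.2). It remains to bound $\operatorname{Cov}_{\psi}(A,B)$ for $\psi=\psi_\eta$, with $\eta$ fixed.

*Step 4. Distance to a product.* Write $t=\xi_Y$ and $\psi(\cdot,t)=v(t)\phi_t$. Here $\phi_t=\phi_{(t,\eta)}\in\mathcal K_X$, and $v^2$ is the density of $t$ under $\mathbb P_\eta$. Put
$$u=\mathbb E_\eta\phi_t,\qquad\chi=\psi-u\otimes v.$$
By (2.3) for $\mathbb P_\eta$, (2.1) and (4.2),
$$1-\|u\|^2=\|\chi\|^2=\mathbb E_\eta\|\phi_t-u\|^2\le Cc^2\|\Gamma_{XY}\|_{\rm HS}^2.\tag{5.3}$$

We need a better bound when $\chi$ is tested on product vectors. Let $\theta$ be the supremum of $|\langle f\otimes g,\chi\rangle|$ over unit vectors $f\in\mathcal K_X$ and $g\in\mathcal K_Y$. By the Cauchy–Schwarz inequality,
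$$|\langle f\otimes g,\chi\rangle|^2\le\operatorname{var}_\eta\langle f,\phi_t\rangle.$$
If $t'$ differs from $t$ only at $\mu\in Y$, then (4.1) and (4.2) give
$$|\langle f,\phi_{t'}-\phi_t\rangle|\le C\sum_{\lambda\in X}\alpha_\lambda((t,\eta),f)\,\Gamma_{\lambda\mu}+Cc\sum_{\lambda\in X}\Gamma_{\lambda\mu}^2.$$
The right side does not depend on $t'$. The sum of its squares over $\mu\in Y$ is at most $Cc\|\Gamma_{XY}\|^2+Cc^2\|\Gamma_{XY}\|_{\rm HS}^4$. Using (2.1) and (2.3) again, we get
$$\theta\le Cc\|\Gamma_{XY}\|+Cc^{3/2}\|\Gamma_{XY}\|_{\rm HS}^2.\tag{5.4}$$

*Step 5. Conclusion.* For contractions $A'$ and $B'$, expanding $\psi=u\otimes v+\chi$ gives
$$|\langle\psi,(A'\otimes B')\psi\rangle-\langle u,A'u\rangle\langle v,B'v\rangle|\le2\theta+\|\chi\|^2.$$
Apply this to $(A,B)$, $(A,1)$ and $(1,B)$, and recall that $\|v\|=1$ and $\|u\|^2=1-\|\chi\|^2$. We obtain
$$|\operatorname{Cov}_\psi(A,B)|\le6\theta+4\|\chi\|^2.$$
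With (5.3) and (5.4), this proves (5.1). $\square$

*Proof of Theorem 1.2.* Take $D=(1-K)^{-1}$ and $\Gamma$ as in (1.3). Then we may take $c=(1-\kappa)^{-1}$ and $\gamma=1$, so $C$ is numerical. Moreover,
$$\Gamma+\Gamma D\Gamma=\sum_{n\ge1}\Big(2^{-n}+\sum_{m=2}^n(m-1)2^{-m}\Big)K^n=\sum_{n\ge1}(1-n2^{-n})K^n,$$
which is at most $G$ entrywise. So (1.4) follows from (5.1). $\square$

*Proof of Corollary 1.3.* The norm $\sup_\lambda\sum_\mu|M_{\lambda\mu}|\varepsilon^{-|\lambda-\mu|}$ is submultiplicative. It is at most $\kappa_\varepsilon/(1-\kappa_\varepsilon)$ for $G$, and at most $\kappa_\varepsilon$ for $\Gamma$. Both matrices are symmetric, so Schur's test gives
$$\|G_{XY}\|\le\frac{\tau}{1-\kappa_\varepsilon},\qquad\|\Gamma_{XY}\|_{\rm HS}^2\le N\|\Gamma_{XY}\|^2\le N\tau^2.$$
Since $\kappa\le\kappa_\varepsilon$, the corollary follows from Theorem 1.2. $\square$

*Proof of Theorem 1.4.* Take $D$ from Proposition 2.3 b). It also controls $K/2$, so we can take $D'=D$ in (3.3). Fix $\delta$ with $\max(\varepsilon,\delta_1)<\delta<1$. The matrices $\Gamma$ and $\Gamma D\Gamma$ have bounded row sums with the weight $\delta^{-|\lambda-\mu|}$, so the preceding argument applies to (5.1). If $X$ lies to the left of $Y$, then
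$$\|\Gamma_{XY}\|_{\rm HS}^2\le C_1\sum_{\lambda\in X,\mu\in Y}\delta^{2(\mu-\lambda)}\le C_1'\,\delta^{2R},$$
and the second term is absorbed by the first. $\square$

## 6. Proof of Theorem 1.5.

*Proof of a).* We use two results on the ferromagnetic Ising model.

- In dimension $d\ge2$, the critical inverse temperature of the finite range Kac model, with total coupling normalized to one, tends to $1$ as the range tends to infinity ([5], [7]). So there is a translation invariant $K$ of finite range, with $\kappa<\kappa_0$, which is strictly supercritical.
- For such a $K$, every finite set $\Lambda\ni0$ satisfies
$$\sum_{\lambda\in\Lambda,\ \mu\notin\Lambda}\tanh(K_{\lambda\mu})\,\langle s_0s_\lambda\rangle^{\rm Ising}_\Lambda\ge1,$$
with free boundary conditions ([8]).

Apply the second result to a sequence of cubes with disjoint boundary layers. We obtain
$$\sum_{\lambda\neq0}\sup_\Lambda\langle s_0s_\lambda\rangle_\Lambda^{\rm Ising}=\infty.\tag{6.1}$$

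Now fix $\Lambda$ and $a$, and let $V$ be the total potential in (1.1). With $b$ a standard Brownian bridge on $[0,1]$,
$$(2\pi h^2)^{|\Lambda|/2}e^{-H_\Lambda}(x,x)=\mathbb E\exp\Big(-\int_0^1V(x+hb(s))\,ds\Big).$$
Since $V$ is Lipschitz, the right side is at most a constant times $e^{-V(x)}$ for $h\le1$, and it tends to $e^{-V(x)}$ as $h\to0$. So the quantum correlations of bounded functions converge to the classical ones.

Next let $a\to0$. Then $f(x_\lambda)\to\operatorname{sgn}x_\lambda$. Since $U_\lambda$ is even, these signs have in the limit the Ising law with couplings $K$. Hence the supremum in a) is at least $\sup_\Lambda\langle s_0s_\mu\rangle_\Lambda^{\rm Ising}$, and (6.1) concludes. $\square$

*Proof of b).* Take $U_\lambda(x)=x^2/2$ and $h=3\log(1/\tau)$, and put $s=\tau/h$. Couple each matched pair by $-\tau\tanh(x_\lambda/\sqrt h)\tanh(x_\mu/\sqrt h)$. The pairs are independent. After scaling, and up to an additive constant, the Hamiltonian of one pair is
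$$h\,(\mathcal N_1+\mathcal N_2-s\,f\otimes f),\qquad f=\tanh,$$
where $\mathcal N$ is the number operator of the standard oscillator.

Let $e$ be the ground state of $\mathcal N$. By parity, $fe\perp e$. Regular perturbation theory gives the ground state of the pair in the form
$$e\otimes e+sw+O(s^2),\qquad w=(\mathcal N_1+\mathcal N_2)^{-1}(fe\otimes fe).$$
The vector $w$ is a fixed non-zero element of $e^\perp\otimes e^\perp$.

The coupling moves each eigenvalue by at most $\tau$. So the Gibbs state of the pair differs from its ground state, in trace norm, by $O(e^{-h})=O(\tau^3)=o(s^2)$. Let $\Pi$ be the projection on $e$. As $\tau\to0$, the two mean values
$$a=\langle(1-\Pi)\otimes1\rangle,\qquad b=\langle(1-\Pi)\otimes(1-\Pi)\rangle$$
are therefore both equal to $(\|w\|^2+o(1))s^2$.

Put $n=\min(N,\lfloor s^{-2}\rfloor)$. Let $A=\Pi^{\otimes n}$ act on $n$ sites of $X$, and let $B=\Pi^{\otimes n}$ act on their partners. For small $\tau$,
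$$\operatorname{Cov}(A,B)=(1-2a+b)^n-(1-a)^{2n}\ge n(b-a^2)(1-a)^{2n-2}\ge c_1ns^2,$$
with a numerical constant $c_1>0$. This is the required bound. $\square$

## 7. Proof of Theorem 1.6.

By adding the sites one at a time, we may assume that $\Lambda'=\Lambda\cup\{\mu\}$.

Attach a label $n\in\{0,1\}$ to the variable $\xi_\mu$ and to the path $\omega_\mu$, and let $\pi_\mu$ preserve this label. Multiply by $n$ every term $W_S$ with $\mu\in S$. Since $|nW_S|\le\|W_S\|_\infty$, the bound (3.2) still holds.

Next multiply $k_\mu$ by a positive constant depending on $n$, chosen so that both labels have probability $1/2$. The resulting function $\Psi$ has the form (3.1). Its restriction to $n=1$ represents the Gibbs state of $H_{\Lambda'}$. Its restriction to $n=0$ represents the Gibbs state of $H_\Lambda+H_\mu$. Therefore
$$\operatorname{Cov}_\Psi(A,n)=\tfrac14\big(\langle A\rangle_{\Lambda'}-\langle A\rangle_\Lambda\big).$$

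The observable $n$ is a multiplication supported at $\mu$. By Proposition 5.1, applied as in the proof of Theorem 1.2,
$$|\operatorname{Cov}_\Psi(A,n)|\le\frac{C\|A\|}{1-\kappa}\,\|G_{X\{\mu\}}\|\le\frac{C\|A\|}{1-\kappa}\sum_{\lambda\in X}G_{\lambda\mu}.$$
This proves the estimate. The rows of $G$ are summable, so the net $\langle A\rangle_\Lambda$ is Cauchy. The bound (1.4) is uniform in $\Lambda$, so it passes to the limit. $\square$

## References.

[1] A. Adhikari, J. Henheik, M. Lemm, T. Wessel, Uniform-in-temperature locality estimates for weakly interacting quantum systems. arXiv:2508.15907.

[2] S. Albeverio, Yu. Kondratiev, M. Röckner, T. Tsikalenko, Uniqueness of Gibbs states for quantum lattice systems. *Probab. Theory Related Fields* **108** (1997), 193–218.

[3] L. Amour, C. Cancelier, P. Lévy-Bruhl, J. Nourrigat, Decay of quantum correlations in a lattice by heat kernel methods. arXiv:math-ph/0702069.

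[4] H. Araki, Gibbs states of a one dimensional quantum lattice. *Comm. Math. Phys.* **14** (1969), 120–157.

[5] A. Bovier, M. Zahradník, The low-temperature phase of Kac-Ising models. *J. Stat. Phys.* **87** (1997), 311–332.

[6] X. Bressaud, R. Fernández, A. Galves, Decay of correlations for non Hölderian dynamics. A coupling approach. *Electron. J. Probab.* **4** (1999), no. 3.

[7] M. Cassandro, E. Presutti, Phase transitions in Ising systems with long but finite range interactions. *Markov Process. Related Fields* **2** (1996), 241–262.

[8] H. Duminil-Copin, V. Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. *Comm. Math. Phys.* **343** (2016), 725–745.

[9] M. Fannes, B. Nachtergaele, R. F. Werner, Finitely correlated states on quantum spin chains. *Comm. Math. Phys.* **144** (1992), 443–490.

[10] H. Föllmer, A covariance estimate for Gibbs measures. *J. Funct. Anal.* **46** (1982), 387–395.

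[11] L. Gross, Decay of correlations in classical lattice models at high temperature. *Comm. Math. Phys.* **68** (1979), 9–27.

[12] M. B. Hastings, How quantum are non-negative wavefunctions? *J. Math. Phys.* **57** (2016), 015210.

[13] B. Helffer, J. Sjöstrand, On the correlation for Kac-like models in the convex case. *J. Stat. Phys.* **74** (1994), 349–409.

[14] M. Kliesch, C. Gogolin, M. J. Kastoryano, A. Riera, J. Eisert, Locality of temperature. *Phys. Rev. X* **4** (2014), 031019.

[15] Yu. Kozitsky, T. Pasurek, Euclidean Gibbs states of interacting quantum anharmonic oscillators. *J. Stat. Phys.* **127** (2007), 985–1047.

[16] R. Peyre, Tensorizing maximal correlations. arXiv:1004.1602.

[17] H. Putterman, A. Zlokapa, J. Cotler, When quantum thermal states look classical. arXiv:2607.28536.

[18] C. Rouzé, D. Stilck França, Rapid mixing of Gibbs samplers via quantum Dobrushin–Shlosman conditions. arXiv:2610.03578.

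[19] B. Simon, A remark on Dobrushin's uniqueness theorem. *Comm. Math. Phys.* **68** (1979), 183–185.

[20] B. Simon, *Functional Integration and Quantum Physics.* Academic Press, 1979.

[21] L. Wu, Poincaré and transportation inequalities for Gibbs measures under the Dobrushin uniqueness condition. *Ann. Probab.* **34** (2006), 1960–1989.
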